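\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tail}{\overline{\Phi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{condition}{Condition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Gumbel laws for symmetric exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conroy and Sethuraman proved that the right-most particle of a symmetric exclusion process on $\Z$, started from a step profile or a long block, has Gumbel fluctuations. We give a short proof of their theorems in full generality.

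The main step is a non-asymptotic inequality, valid without moment assumptions on the jumps. If $\lambda$ is the mean number of particles beyond a level $z$ at time $t$, and $\eps$ is the probability that a single random walk is beyond $z$ at that time, then the probability of finding no particle there is within $3\lambda\eps\log(e/\eps)$ of $e^{-\lambda}$. The inequality follows by differentiating two expressions in time, a product over particles and the expectation of a convex function. Neither the strong Rayleigh property nor a local limit theorem is used.
\end{abstract}

\section{Introduction}

Let $\{p_i\}$ be an irreducible probability distribution on $\Z$ with $p_i=p_{-i}$. In the symmetric exclusion process, each site holds at most one particle, and a particle at $j$ moves to a vacant site $k$ at rate $p_{k-j}$. We identify a configuration with its set of occupied sites, and write $\eta_t\subset\Z$ for the configuration at time $t$. On local functions the generator is
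\begin{equation}\label{eq:gen}
 \sL F(\eta)=\sum_{j\in\eta}\sum_{k\notin\eta}p_{k-j}
 \big[F\big((\eta\setminus\{j\})\cup\{k\}\big)-F(\eta)\big].
\end{equation}

The initial law $\nu$ will always be a product measure, with site $k$ occupied with probability $\rho_k\in[0,1]$. We call $\nu$ a \emph{step profile} if $\rho_k=0$ for all $k>0$. Deterministic configurations are included. The object of study is the position of the leading particle,
\[
 X_t=\sup\eta_t .
\]

\subsection{Main problem and context}

Arratia \cite{Arr83} considered independent simple random walks, one started from each $k\le0$. He showed that their maximum, divided by $b_t$ and centered by $a_t$, has a Gumbel limit, where
\begin{equation}\label{eq:scale}
 a_t=\log\Big(\frac{t}{\sqrt{2\pi}\,\log t}\Big),\qquad b_t=\sqrt{\frac{t}{\log t}} .
\end{equation}
For the exclusion process he obtained tightness, and left the limit law open.

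The problem was solved by Conroy and Sethuraman \cite{CS23}, for periodic step profiles and jumps with an exponential moment. They also treated blocks of length $L=L(t)\to\infty$, and found that when $L=o(b_t)$ the scaling changes to
\begin{equation}\label{eq:Lscale}
 a^{(L)}_t=\log\Big(\frac{L^2}{\sqrt{2\pi\log L^2}}\Big),\qquad
 b^{(L)}_t=\sqrt{\frac{t}{\log L^2}} .
\end{equation}
Their proof uses the strong Rayleigh property \cite{BBL09,Lig09,Van10} to reduce the theorem to the vanishing of a sum of covariances. That sum is bounded by a space-time integral, which is split into five regions (six for short blocks) and estimated by local limit theorems and tail bounds.

The method was extended to nearest-neighbor exclusion on $\Z^d$ in \cite{CS25}. A second proof in one dimension was given by Conroy, Gonz\'alez Casanova and Sethuraman \cite{CGS25}, who also allow several particles per site and obtain the limiting point process. They replace the strong Rayleigh property by factorial moments of all orders and a semigroup comparison. Their estimates again rest on sharp tail bounds and a local central limit theorem.

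\subsection{Discussion of results}

We reprove both Gumbel theorems of \cite{CS23}, as Theorems \ref{main} and \ref{mainL} below. The whole effect of the exclusion rule is controlled by one inequality, Theorem \ref{poisson}, whose proof uses no random walk asymptotics and is the same for steps and blocks, and for finite and infinite range. What remains is the limit of a first moment. This is the computation needed for independent particles, and only there do the exponential moment and the scalings \eqref{eq:scale}, \eqref{eq:Lscale} enter.

\subsection{Proof technique}

As in \cite{Arr83,CS23}, we count the particles beyond a level $z$,
\begin{equation}\label{eq:N}
 N_t=|\eta_t\cap(z,\infty)|,\qquad\text{so that}\qquad\{X_t\le z\}=\{N_t=0\}.
\end{equation}
Let $u_s(k)$ be the probability that $k$ is occupied at time $s$. Let $v_s(k)$ be the probability that a free walk, located at $k$ at time $s$, is beyond $z$ at time $t$. By switching off the exclusion rule at time $s$ and differentiating in $s$, we find that $\P_\nu(N_t=0)$ differs from its value for independent particles by at most
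\begin{equation}\label{eq:I}
 I=\int_0^t\sum_{\{j,k\}}p_{k-j}\,u_s(j)\,u_s(k)\,\big(v_s(k)-v_s(j)\big)^2\,ds .
\end{equation}

Two observations dispose of $I$. First, one way for a walk from the origin to be beyond $z$ at time $t$ is to be at or beyond $k$ at time $s$ and then gain more than $z-k$. Hence $u_s(k)v_s(k)\le\eps$, where $\eps$ is the probability that the walk ends beyond $z$. Second, once $u_s(k)$ is replaced by $\min\{1,\eps/v_s(k)\}$, the integrand is at most twice the time derivative of $\sum_j u_s(j)\psi(v_s(j))$, where $\psi''(r)=\min\{1,\eps/r\}$. So $I$ is bounded by a boundary term, which is small.

The tools are classical. The comparison with independent particles is Liggett's argument \cite[Prop.~VIII.1.7]{Lig85}, applied to product functions with its error term retained. See \cite{FGL00} for related quantitative comparisons; the two-particle case is also the starting point of \cite[Lemma 3.4]{CS23}. Differentiating a convex function along a semigroup is standard in the theory of $\Phi$-entropies \cite{Cha04}. The first moment is computed along the lines of \cite{Arr83,CS23}. To our knowledge, the new point is the bound on $I$ by these two observations, together with the resulting Theorem \ref{poisson}.

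\subsection*{Notation}

We write $\P_\nu$ and $\E_\nu$ for the process with initial law $\nu$. Under $P$, $\xi_t$ is a rate-one random walk from $0$ with jump law $\{p_i\}$. Its semigroup and generator are
\[
 S_tg(j)=E[g(j+\xi_t)],\qquad Qg(j)=\sum_k p_{k-j}\,[g(k)-g(j)] .
\]
A sum over $\{j,k\}$ runs over unordered pairs of distinct sites. The standard normal density is $\varphi$, and $\tail(w)=\int_w^\infty\varphi$. Asymptotic notation refers to $t\to\infty$, and $C$ denotes constants that do not depend on $t$. Numbered results of \cite{CS23} refer to the arXiv version.

\subsection*{Contents}

Section \ref{results} states the results, and Section \ref{props} contains the comparison with independent particles. In Section \ref{proofs} the limit laws are deduced from the limit of the mean, found in Section \ref{mean}, and from Theorem \ref{poisson}, proved in Section \ref{error}. The Appendix records the tail estimates needed for the mean. Apart from the stirring construction, the only substantial result we quote is Cram\'er's theorem for i.i.d.\ sums.

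\section{Main results}\label{results}

The limit theorems require the following two conditions.

\begin{condition}\label{mgf}
There is $\theta>0$ with $\sum_i e^{\theta i}p_i<\infty$.
\end{condition}

\begin{condition}\label{ic}
The law $\nu$ is a step profile, and $n^{-1}\sum_{k=0}^{n-1}\rho_{-k}\to\bar\rho>0$ as $n\to\infty$.
\end{condition}

Put $\sigma^2=\sum_i i^2p_i$. Condition \ref{ic} is taken from \cite{CGS25}. It holds for the profiles of \cite{CS23}, in which $\rho_0=1$ and $\rho_{-1},\rho_{-2},\dots$ is a nonzero sequence of period $m$; there $\bar\rho=m^{-1}\sum_{j=1}^m\rho_{-j}$. Thus the next two statements contain Theorems 2.1 and 2.2 of \cite{CS23}.

\begin{theorem}\label{main}
Assume Conditions \ref{mgf} and \ref{ic}, and take $a_t,b_t$ from \eqref{eq:scale}. For every $x\in\R$,
\[
 \lim_{t\to\infty}\P_\nu\Big(\frac{X_t}{\sigma b_t}-a_t\le x\Big)=\exp\big(-\sigma\bar\rho\,e^{-x}\big).
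\]
\end{theorem}

For $L\in(0,\infty]$, let $\nu_L$ be obtained from $\nu$ by emptying all sites $k<-L$.

\begin{theorem}\label{mainL}
Assume Conditions \ref{mgf} and \ref{ic}, and let $L=L(t)\to\infty$. Define $a$, $b$ and $\kappa$ as follows.
\begin{enumerate}
\item[(a)] If $L/b_t\to c\in(0,\infty]$, let $(a,b)=(a_t,b_t)$ and $\kappa=\sigma\bar\rho\,(1-e^{-c/\sigma})$.
\item[(b)] If $L/b_t\to0$, let $(a,b)=(a_t^{(L)},b_t^{(L)})$ and $\kappa=\bar\rho$.
\end{enumerate}
In both cases, for every $x\in\R$,
\[
 \lim_{t\to\infty}\P_{\nu_L}\Big(\frac{X_t}{\sigma b}-a\le x\Big)=\exp\big(-\kappa e^{-x}\big).
\]
\end{theorem}

We allow $L\equiv\infty$, so that Theorem \ref{main} is an instance of Theorem \ref{mainL}(a). Both will follow from the next estimate, which needs neither condition.

\begin{theorem}\label{poisson}
Let $\nu$ be any step profile, $t>0$ and $z\in\R$. Let $f:\Z\to[0,1]$ vanish at all $k\le z$. Set
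\[
 \eps=P(\xi_t>z),\qquad\lambda=\E_\nu\Big[\sum_{k\in\eta_t}f(k)\Big],
\]
and suppose $\lambda<\infty$. Then
\begin{equation}\label{eq:poisson}
 0\le e^{-\lambda}-\E_\nu\Big[\prod_{k\in\eta_t}\big(1-f(k)\big)\Big]\le3\lambda\,\eps\log\frac e\eps .
\end{equation}
\end{theorem}

Other choices of $f$ recover the Poisson limit of \cite{CS23}, which determines the law of each order statistic, and the point process limit of \cite{CGS25} for one particle per site.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{mainL}, with $z=\sigma b(x+a)$, the count $N_t$ converges in law to a Poisson variable of mean $\kappa e^{-x}$. Moreover, $\sum_{k\in\eta_t}\delta_{k/(\sigma b)-a}$ converges in law, for the vague topology, to a Poisson process on $\R$ with intensity $\kappa e^{-r}\,dr$.
\end{corollary}

\begin{remark}
By \eqref{eq:eps} below, for fixed $x$ the right side of \eqref{eq:poisson} is $O(t^{-1/2}(\log t)^{3/2})$ in case (a) and $O(L^{-1}\log L)$ in case (b). These are rates for the Poisson approximation at the exact mean $\E_{\nu_L}[N_t]$, not for the convergence of that mean.
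\end{remark}

\begin{remark}
The proof of Theorem \ref{poisson} also works on $\Z^d$. Assume that $\rho_k=0$ for $k_1>0$ and $f(k)=0$ for $k_1\le z$, put $\eps=P(\xi_t\cdot e_1>z)$, and compare first coordinates in Steps 1 and 2 of Section \ref{error}. Hence the number of particles in $\{k_1>z\}$ is asymptotically Poisson whenever its mean has a finite limit and $\eps\to0$. In particular, the additional geometric hypothesis used for $d=2,3$ in \cite{CS25} is not needed for this conclusion.
\end{remark}

\section{Properties of the symmetric exclusion process}\label{props}

\subsection{The stirring process}

We use the standard construction \cite[Ch.~VIII]{Lig85}. Attach to each pair $\{j,k\}$ an independent Poisson clock of rate $p_{k-j}$, and exchange the contents of $j$ and $k$ when it rings. Let $\pi_t(j)$ be the position at time $t$ of the content initially at $j$. Then $\pi_t$ is a random permutation of $\Z$, each $\pi_t(j)$ is distributed as $j+\xi_t$, and $\eta_t=\pi_t(\eta_0)$ is the exclusion process when $\eta_0$ is independent of the clocks.

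Reversing the clocks on $[0,t]$ shows that $\pi_t^{-1}$ has the law of $\pi_t$. Since $\nu$ is a product measure, this gives the duality relation, for finite $A\subset\Z$,
\begin{equation}\label{eq:dual}
 \P_\nu(A\subset\eta_t)=\P_\nu\big(\pi_t^{-1}(A)\subset\eta_0\big)=\E\Big[\prod_{k\in\pi_t(A)}\rho_k\Big].
\end{equation}
In particular, $\P_\nu(k\in\eta_t)=S_t\rho(k)$.

\subsection{Comparison with independent particles}

\begin{lemma}\label{compare}
Let $A\subset\Z$ be finite and $g:\Z\to[0,1]$. For $0\le s\le t$ put $A_s=\pi_s(A)$ and $g_s=S_{t-s}g$. Then
\[
 0\le\prod_{k\in A}S_tg(k)-\E\Big[\prod_{k\in A_t}g(k)\Big]
 \le\int_0^t\E\Big[\sum_{\{j,k\}\subset A_s}p_{k-j}\big(g_s(k)-g_s(j)\big)^2\Big]ds .
\]
\end{lemma}

\begin{proof}
For finite $B$ let $G_s(B)=\prod_{k\in B}g_s(k)\in[0,1]$. The difference to be estimated is $G_0(A)-\E[G_t(A_t)]$. The chain $A_s$ has generator \eqref{eq:gen} and total jump rate at most $|A|$, so
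\[
 \frac{d}{ds}\E[G_s(A_s)]=\E\big[(\partial_s+\sL)G_s(A_s)\big].
\]
Since $\partial_sg_s=-Qg_s$,
\begin{align*}
 \partial_sG_s(B)&=-\sum_{j\in B}\sum_{k\in\Z}p_{k-j}\,[g_s(k)-g_s(j)]\,G_s(B\setminus\{j\}),\\
 \sL G_s(B)&=\phantom{-}\sum_{j\in B}\sum_{k\notin B}p_{k-j}\,[g_s(k)-g_s(j)]\,G_s(B\setminus\{j\}).
\end{align*}
When these are added, only the terms with $k\in B$ survive. Combining $(j,k)$ with $(k,j)$ and using $p_{k-j}=p_{j-k}$, we get
\[
 (\partial_s+\sL)G_s(B)=-\sum_{\{j,k\}\subset B}p_{k-j}\big(g_s(k)-g_s(j)\big)^2\,G_s(B\setminus\{j,k\}).
\]
Now integrate over $[0,t]$ and use $0\le G_s\le1$.
\end{proof}

The lower bound in the lemma, with $A=\{j,k\}$ and $g=\rho$, combines with \eqref{eq:dual} to give the familiar negative correlation inequality
\begin{equation}\label{eq:neg}
 \P_\nu(\{j,k\}\subset\eta_s)\le S_s\rho(j)\,S_s\rho(k),\qquad j\ne k,\quad s\ge0 .
\end{equation}

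\section{Proofs of main theorems}\label{proofs}

We prove Theorem \ref{mainL}, which includes Theorem \ref{main}, and then Corollary \ref{cor}. Fix $x\in\R$, let $z=\sigma b(x+a)$, and let $N_t$ be as in \eqref{eq:N}.

\medskip
{\bf Step 1.} Proposition \ref{meanprop} below shows that, in both cases,
\begin{equation}\label{eq:inputs}
 \eps=P(\xi_t>z)\to0\qquad\text{and}\qquad\E_{\nu_L}[N_t]\to\kappa e^{-x}.
\end{equation}

{\bf Step 2.} Apply Theorem \ref{poisson} to the step profile $\nu_L$ and $f=1_{(z,\infty)}$. The product in \eqref{eq:poisson} is the indicator of $\{X_t\le z\}$, and $\lambda=\E_{\nu_L}[N_t]$. By \eqref{eq:inputs} the error tends to zero, so $\P_{\nu_L}(X_t\le z)\to\exp(-\kappa e^{-x})$. This proves Theorems \ref{main} and \ref{mainL}.

\medskip
{\bf Step 3.} For the corollary, first take $f=\alpha1_{(z,\infty)}$ with $\alpha\in[0,1]$. This gives $\E_{\nu_L}[(1-\alpha)^{N_t}]\to\exp(-\alpha\kappa e^{-x})$, the Poisson generating function.

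Next let $h\ge0$ be continuous with compact support. Choose $x$ to the left of the support and take $f(k)=1-e^{-h(k/(\sigma b)-a)}$. As \eqref{eq:inputs} holds for every $x$, the mean measure of the point process converges vaguely to $\kappa e^{-r}dr$. Hence $\lambda\to\kappa\int(1-e^{-h(r)})e^{-r}dr$, and \eqref{eq:poisson} gives convergence of the Laplace functionals to that of the Poisson process. \hfill$\square$

\section{Computation of the mean}\label{mean}

This section involves only a single random walk. Write $z(x)=\sigma b(x+a)$.

\begin{prop}\label{meanprop}
In the setting of Theorem \ref{mainL}, for each $x\in\R$ and $z=z(x)$, we have $\E_{\nu_L}[N_t]\to\kappa e^{-x}$ and
\begin{equation}\label{eq:eps}
 \eps=P(\xi_t>z(x))\sim
 \begin{cases}e^{-x}/b_t&\text{in case (a)},\\ e^{-x}/L&\text{in case (b)}.\end{cases}
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} We prove \eqref{eq:eps}. Let $\ell=\log t$ in case (a) and $\ell=\log L^2$ in case (b). In both cases $b=\sqrt{t/\ell}$, $a=\ell+O(\log\ell)$, $\ell\to\infty$, and $\ell\le\log t$ for large $t$. Thus $w=z/(\sigma\sqrt t)=(x+a)/\sqrt\ell$ satisfies
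\[
 w\sim\sqrt\ell,\qquad \frac{w^2}2=x+a-\frac\ell2+o(1).
\]
By Lemma \ref{tails}(i) and \eqref{eq:mills},
\[
 \eps\sim\tail(w)\sim\frac{\varphi(w)}w\sim e^{-x}\,\frac{e^{\ell/2-a}}{\sqrt{2\pi\ell}} .
\]
The last fraction equals $1/b_t$ in case (a) and $1/L$ in case (b).

\medskip
{\bf Step 2.} Let $Y=\min\{(\xi_t-z)^+,L\}$. We find the limit of
\[
 E[Y]=\int_0^LP(\xi_t>z+y)\,dy .
\]

In case (a), the values of $y$ with $z+y>\sigma\sqrt t\log t$ contribute $O(t^{-1/2})$, by Lemma \ref{tails}(ii). For the others substitute $y=\sigma b_tr$, so that $z+y=z(x+r)=\sigma\sqrt t\,(w+r/\sqrt\ell)$. This gives
\[
 E[Y]=\sigma\int_0^{L/(\sigma b_t)}b_t\,P\big(\xi_t>z(x+r)\big)\,1_{\{w+r/\sqrt\ell\,\le\,\log t\}}\,dr+o(1).
\]
The integrand tends to $e^{-x-r}$ by \eqref{eq:eps}. By Lemma \ref{tails}(i) and \eqref{eq:decay}, for large $t$ it is at most $2b_t\tail(w)e^{-wr/\sqrt\ell}\le Ce^{-r/2}$. Dominated convergence yields $E[Y]\to\sigma(1-e^{-c/\sigma})e^{-x}$.

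In case (b), $b\ge b_t$ for large $t$, so $L=o(b)$. For each $\delta>0$ we therefore have $z+L\le z(x+\delta)$ for large $t$, and
\[
 L\,P\big(\xi_t>z(x+\delta)\big)\le E[Y]\le L\,P\big(\xi_t>z(x)\big).
\]
Using \eqref{eq:eps} and letting $\delta\downarrow0$ gives $E[Y]\to e^{-x}$. In both cases, $\bar\rho E[Y]\to\kappa e^{-x}$.

\medskip
{\bf Step 3.} By the stirring construction,
\[
 \E_{\nu_L}[N_t]=\sum_{0\le k\le L}\rho_{-k}\,P(\xi_t-z>k)=E\Big[\sum_{k=0}^{M-1}\rho_{-k}\Big],
\]
where $M$ is the number of integers $k\in[0,L]$ with $k<\xi_t-z$. We have $|M-Y|\le1$, and $M=Y=0$ unless $\xi_t>z$. By Condition \ref{ic}, for each $\delta\in(0,1)$ there is $C_\delta$ such that $|\sum_{k=0}^{n-1}\rho_{-k}-\bar\rho n|\le\delta n+C_\delta$ for all $n$. Hence
\[
 \big|\E_{\nu_L}[N_t]-\bar\rho E[Y]\big|\le\delta E[Y]+(C_\delta+2)\,\eps .
\]
Let $t\to\infty$ and then $\delta\downarrow0$.
\end{proof}

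\section{Bound for the Poisson error}\label{error}

\begin{proof}[Proof of Theorem \ref{poisson}]
Note that $\eps>0$ by irreducibility. We may assume that $\rho$ has finite support. Indeed, replace $\eta_0$ by its intersection with a finite box, and let the box grow. Under stirring, the configurations at time $t$ increase to $\eta_t$. So $\lambda$ and the expected product in \eqref{eq:poisson} converge by monotonicity, while $\eps$ does not change.

For $0\le s\le t$ set
\[
 u_s=S_s\rho,\qquad v_s=S_{t-s}f .
\]
Both take values in $[0,1]$, and $\lambda=\sum_ku_t(k)f(k)=\sum_k\rho_kv_0(k)$. Define $I$ by \eqref{eq:I} with these functions.

\medskip
{\bf Step 1.} We show that
\begin{equation}\label{eq:step1}
 0\le e^{-\lambda}-\E_\nu\Big[\prod_{k\in\eta_t}(1-f(k))\Big]\le\frac{\lambda\eps}2+I .
\end{equation}
Apply Lemma \ref{compare} with $A=\eta_0$ and $g=1-f$, so that $g_s=1-v_s$. Averaging over $\eta_0$ and using \eqref{eq:neg},
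\[
 0\le\prod_k\big(1-\rho_kv_0(k)\big)-\E_\nu\Big[\prod_{k\in\eta_t}(1-f(k))\Big]\le I .
\]
For $k\le0$ we have $v_0(k)\le P(k+\xi_t>z)\le\eps$. Since $0\le e^{-r}-(1-r)\le r^2/2$ on $[0,1]$, replacing the factors one at a time gives
\[
 0\le e^{-\lambda}-\prod_k\big(1-\rho_kv_0(k)\big)\le\frac12\sum_k\big(\rho_kv_0(k)\big)^2\le\frac{\lambda\eps}2 .
\]
Adding the last two displays proves \eqref{eq:step1}.

\medskip
{\bf Step 2.} Since $\rho$ vanishes to the right of $0$, symmetry gives $u_s(k)\le P(k+\xi_s\le0)=P(\xi_s\ge k)$. Since $f$ vanishes up to $z$, we have $v_s(k)\le P(\xi_t-\xi_s>z-k)$. The increments of $\xi$ are independent, so
\begin{equation}\label{eq:key}
 u_s(k)\,v_s(k)\le P\big(\xi_s\ge k,\ \xi_t-\xi_s>z-k\big)\le P(\xi_t>z)=\eps .
\end{equation}

{\bf Step 3.} We show that $I\le2\lambda\eps\log(e/\eps)$. Define a convex function $\psi\in C^2[0,1]$ by
\[
 \psi(0)=\psi'(0)=0,\qquad\psi''(r)=\frac{\eps}{\max\{r,\eps\}} .
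\]
By \eqref{eq:key} and $u_s\le1$,
\begin{equation}\label{eq:upsi}
 u_s(k)\le\psi''(v_s(k)).
\end{equation}
Let $D(q,r)=\psi(r)-\psi(q)-\psi'(q)(r-q)$. Then $D\ge0$. As $\psi''$ is nonincreasing, Taylor's formula also gives
\begin{equation}\label{eq:taylor}
 D(q,r)\ge\tfrac12\,\psi''(r)\,(r-q)^2\qquad\text{for }q\le r .
\end{equation}

Now consider
\[
 H(s)=\sum_ju_s(j)\,\psi(v_s(j)).
\]
We have $\partial_su_s=Qu_s$ in $\ell^1(\Z)$ and $\partial_sv_s=-Qv_s$ in $\ell^\infty(\Z)$, with $Q$ bounded on both spaces. So we may differentiate term by term. Moving $Q$ from $u_s$ to $\psi(v_s)$ by the symmetry of $\{p_i\}$,
\[
 H'(s)=\sum_ju_s(j)\Big[Q\big(\psi(v_s)\big)(j)-\psi'(v_s(j))\,Qv_s(j)\Big]
 =\sum_{j,k}p_{k-j}\,u_s(j)\,D\big(v_s(j),v_s(k)\big).
\]
All terms of the last sum are nonnegative. For each unordered pair $\{j,k\}$, keep just one ordering, chosen so that $v_s(j)\le v_s(k)$. Then \eqref{eq:taylor} and \eqref{eq:upsi} give
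\[
 H'(s)\ge\frac12\sum_{\{j,k\}}p_{k-j}\,u_s(j)\,u_s(k)\,\big(v_s(k)-v_s(j)\big)^2 .
\]
Integrate over $[0,t]$. Since $H(0)\ge0$ and $\psi(r)\le\psi'(1)\,r$ on $[0,1]$,
\[
 I\le2H(t)=2\sum_ju_t(j)\,\psi(f(j))\le2\,\psi'(1)\,\lambda .
\]
Finally, $\psi'(1)=\eps+\int_\eps^1(\eps/r)\,dr=\eps\log(e/\eps)$.

\medskip
Inserting this bound in \eqref{eq:step1}, and using $\log(e/\eps)\ge1$, proves \eqref{eq:poisson}.
\end{proof}

\appendix
\section{Appendix}

The standard bounds on Mills' ratio read
\begin{equation}\label{eq:mills}
 w\le-(\log\tail)'(w)=\frac{\varphi(w)}{\tail(w)}\le w+\frac1w,\qquad w>0 .
\end{equation}
Integrating the first inequality gives
\begin{equation}\label{eq:decay}
 \tail(w+y)\le e^{-wy}\,\tail(w),\qquad w>0,\quad y\ge0 .
\end{equation}

We use Cram\'er's theorem in the following form; see \cite[Ch.~VIII]{Pet75} or \cite[XVI.7]{Fel71}. Let $T_n$ be a sum of $n$ i.i.d.\ centered variables with variance $\sigma^2>0$ and with moment generating function finite near $0$. If $w_n=o(n^{1/6})$, then $P(T_n>\sigma\sqrt n\,w)/\tail(w)\to1$ uniformly in $0\le w\le w_n$.

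\begin{lemma}\label{tails}
Assume Condition \ref{mgf}.
\begin{enumerate}
\item[(i)] $P(\xi_t>\sigma\sqrt t\,w)/\tail(w)\to1$ uniformly in $1\le w\le\log t$.
\item[(ii)] $P(\xi_t>\sigma\sqrt t\,w)\le Ce^{-w}$ for all large $t$ and all $w\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\beta|\le\theta$,
\[
 E[e^{\beta\xi_t}]=\exp\Big(t\sum_ip_i\big(\cosh(\beta i)-1\big)\Big)<\infty .
\]
At $\beta=1/(\sigma\sqrt t)$ this tends to $e^{1/2}$, so (ii) follows from Markov's inequality.

For (i), let $n=\lfloor t\rfloor$. The same formula gives
\[
 P\big(|\xi_t-\xi_n|>t^{1/4}\big)\le Ce^{-\theta t^{1/4}}=o\big(\tail(\log t)\big).
\]
Up to this error, $P(\xi_t>\sigma\sqrt t\,w)$ lies between the two probabilities $P(\xi_n>\sigma\sqrt t\,w\pm t^{1/4})$. Each of these has the form $P(\xi_n>\sigma\sqrt n\,w')$ with $w'=w+O(t^{-1/4})$. Since $\xi_n$ is a sum of $n$ independent copies of $\xi_1$, Cram\'er's theorem shows that each is asymptotic to $\tail(w')$. By \eqref{eq:mills}, $\log\tail(w')-\log\tail(w)=O(t^{-1/4}\log t)$. All these estimates are uniform in $1\le w\le\log t$.
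\end{proof}

\end{document}
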